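\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OT}{\widetilde{O}}

\title[Second Moments by Poisson Summation]{Second Moments of the Lattice Point
Discrepancy of Spheres by Poisson Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_k(n)$ be the error made in approximating the number of lattice points in
the $k$-dimensional ball of radius $\sqrt n$ by its volume. Hulse, Kuan,
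Lowry-Duda, and Walker used the spectral theory of automorphic forms to evaluate
$\sum_{n\le X}P_k(n)^2$ with a power-saving error term for every $k\ge3$. We give
a short proof of their theorem, and of its analogue for $\int_0^XP_k(t)^2\,dt$.
We apply Poisson summation to the midpoint of a pair of lattice points. What
remains is handled by Epstein zeta functions and by counting integer points on
lines.
\end{abstract}

\maketitle

\section{Introduction}

For $t\ge0$, write $S_k(t)$ for the number of $u\in\Z^k$ with $|u|^2\le t$, and
write $V_k$ for the volume of the unit ball in $\R^k$. The \emph{generalized
Gauss circle problem} asks for the size of the discrepancy
\[
  P_k(t)=S_k(t)-V_kt^{k/2}.
\]
Centering a unit cube at each lattice point, as Gauss did in the plane, gives
\begin{equation}\label{eq:gauss}
  P_k(t)\ll(1+t)^{(k-1)/2}.
\end{equation}
For $k\ge3$ one expects $P_k(t)\ll t^{k/2-1+\epsilon}$. This is a theorem when
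$k\ge4$ and is open when $k=3$. In the latter case Heath-Brown~\cite{HB} reached
the exponent $\frac{21}{32}$, which is lowered in a recent preprint of Bellotti
and Kerr~\cite{BK}. The earlier history is told in~\cite{IKKN}.

Much more is known in mean square. Using the circle method,
Jarn\'ik~\cite{Jarnik} evaluated $\int_0^XP_k(t)^2dt$ with a power-saving error
term for $k\ge4$. In dimension three he found that
\[
  \int_0^XP_3(t)^2\,dt=cX^2\log X+O\big(X^2(\log X)^{1/2}\big),
\]
and Lau~\cite{Lau} reduced the error to $O(X^2)$. Hulse, Kuan, Lowry-Duda, and
Walker~\cite{HKLW} then extracted a second main term and saved a power of $X$.
Their main theorem concerns the discrete moment $\sum_{n\le X}P_k(n)^2$ in all
dimensions $k\ge3$. They prove it by continuing the Dirichlet series of
$P_k(n)^2$, through the spectral expansion of a shifted convolution sum. We know
of no other proof in dimension three.

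The purpose of this paper is to give a simpler one. We begin with the Laplace
transform
\[
  L_k(s)=\int_0^\infty P_k(t)^2e^{-st}\,dt,
\]
which was studied for real $s$ by Ivi\'c~\cite{Ivic} when $k=2$ and
in~\cite{HKLW} when $k\ge3$. Put
\[
  \kappa=\frac{kV_k}{2}=\frac{\pi^{k/2}}{\Gamma(k/2)},\qquad
  \vartheta_k=\max\Big(\frac k2,\,k-2\Big),
\]
and let $\delta_{[k=n]}$ be $1$ if $k=n$ and $0$ otherwise. Implied constants may
depend on $k$.

\begin{theorem}\label{thm:laplace}
Let $k\ge3$. There are real constants $C_k$, $C_3'$, $C_4'$ and an integer
$A\ge1$ with the following property. If $X\ge2$, $\Re s=1/X$, and
$T:=X|s|\le X^{1/3}$, then
\begin{align*}
  L_k(s)&=\delta_{[k=3]}\,C_3'\,\frac{1-\gamma-\log s}{s^2}
   +\Big(C_k-\frac{\kappa^2}{6}\Big)\frac{\Gamma(k-1)}{s^{k-1}}\\
  &\quad+\delta_{[k=4]}\,C_4'\,\frac{\Gamma(\frac52)}{s^{5/2}}
   +O\big(T^AX^{\vartheta_k}\log X\big),
\end{align*}
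where $\gamma$ is Euler's constant.
\end{theorem}

\begin{remark}\label{rem:constants}
With $\zeta^{(2)}(w)=(1-2^{-w})\zeta(w)$, the proof gives
\[
  C_3'=\frac{\pi^2}{3\zeta^{(2)}(3)},\qquad
  C_k=\frac{\kappa^2}{6}
  +\frac{\kappa^2\,\zeta(k-2)}{12\,\zeta^{(2)}(k)}\big(1+2^{3-k}\big)
  \quad(k\ge4).
\]
These are the values in~\cite[Remark~1.2]{HKLW}. A formula for $C_3$ appears
in~\eqref{eq:C3}.
\end{remark}

Because $s$ may be complex, the exponential weight can be exchanged for a sharp
cutoff. This yields our goal, the main theorem of~\cite{HKLW}, together with the
integrated mean square.

\begin{theorem}[{\cite[Theorem~1.5]{HKLW}}]\label{thm:sharp}
Let $k\ge3$. For some $\lambda>0$ and all $X\ge2$,
\[
  \sum_{n\le X}P_k(n)^2
  =\delta_{[k=3]}X^{2}\Big(\frac{C_3'}{2}\log X-\frac{C_3'}{4}\Big)
  +\frac{C_k}{k-1}X^{k-1}+O\big(X^{k-1-\lambda}\big).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{HKLW}}]\label{thm:integral}
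For some $\lambda>0$ and all $X\ge2$,
\[
  \int_0^XP_3(t)^2\,dt=\frac{C_3'}{2}X^2\log X
  +\Big(\frac{C_3}{2}-\frac{C_3'}{4}-\frac{\pi^2}{3}\Big)X^2
  +O\big(X^{2-\lambda}\big).
\]
\end{theorem}

In~\cite{HKLW} the constants are introduced as the coefficients of a smoothed
sum. Our last result shows that ours are the same ones, $C_3$ included.

\begin{theorem}\label{thm:smooth}
For $k\ge3$ and $X\ge2$,
\begin{align*}
  \sum_{n\ge1}P_k(n)^2e^{-n/X}
  &=\delta_{[k=3]}C_3'X^2(\log X+1-\gamma)+C_k\Gamma(k-1)X^{k-1}\\
  &\quad+\delta_{[k=4]}C_4'\Gamma(\tfrac52)X^{5/2}
  +O\big(X^{\vartheta_k}\log X\big).
\end{align*}
\end{theorem}

\begin{remark}
Theorems~\ref{thm:sharp} and~\ref{thm:integral} have the full strength of the
originals. For $k\ge4$, Theorems~\ref{thm:laplace} and~\ref{thm:smooth} also
recover the smoothed estimates~\cite[Theorems~1.1 and~1.3]{HKLW}, although we do
not rederive the closed form of $C_4'$. For $k=3$ those smoothed estimates have
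error $O(X^{1+\epsilon})$. We obtain only $O(X^{3/2}\log X)$, which is enough for
the sharp moments.
\end{remark}

\section*{Description of the Method and Outline}

The square $S_k(t)^2$ counts pairs of lattice points. In
\S\ref{sec:decomposition} we fix the difference $a$ of such a pair and apply
Poisson summation to its midpoint, with dual variable $\xi$. The frequency
$\xi=0$ cancels the square of the volume. The other frequencies form an explicit
sum $\Sigma(s)$, in which a pair $(a,\xi)$ is damped exponentially by the area of
the parallelogram that it spans.

We evaluate $\Sigma(s)$ in \S\ref{sec:sigma}. The parallel pairs lead to a
Dirichlet series with poles at $3$ and $k$. These poles collide in dimension
three, which accounts for the logarithm. The remaining pairs lie in arithmetic
progressions and are counted directly. We assemble Theorem~\ref{thm:laplace} in
\S\ref{sec:laplace}, and deduce the other theorems in \S\ref{sec:sharp} and
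\S\ref{sec:smooth}.

Apart from standard Fourier and complex analysis, we use only~\eqref{eq:gauss}
and the classical continuation of the zeta functions of Riemann and Epstein. In
particular, we do without the Maass forms, Eisenstein series, regularized
Rankin--Selberg integrals, and eigenvalue bound of~\cite{HKLW}. We also need
neither its short-interval estimate nor any improvement of~\eqref{eq:gauss}.

Several of the ideas have a history. Passing to the sum and difference of two
variables and applying Poisson summation to one of them is an exact form of Weyl
differencing. Nelson~\cite[\S3]{Nelson} uses it to decompose $|\theta|^2$, where
$\theta$ is the Jacobi theta function, and his calculation is the closest
precedent that we know for \S\ref{sec:decomposition}. Our terms with $\xi=0$
represent the mean square over all centers of the ball, an average introduced by
Kendall~\cite{Kendall}. Lemma~\ref{lem:count} is an instance of Dirichlet's
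hyperbola method, and Lemma~\ref{lem:tauber} is a standard unsmoothing argument.
Sums and integrals of $P_k^2$ are compared on unit intervals
in~\cite[\S\S8--9]{HKLW}, and we make the same comparison in the opposite
direction.

\section*{Directions for Further Work}

The proof is effective, but we have made no effort to optimize $A$ or $\lambda$.
The loss in the smoothed estimates for $k=3$ comes from the non-parallel pairs.
Counting these amounts to counting bases of a planar lattice, which is a lattice
point problem for $\mathrm{SL}_2(\Z)$. It would be interesting to know whether
the error term $O(X^{1+\epsilon})$ can be reached from this count without
spectral theory.

\section{Decomposition of $L_k(s)$}\label{sec:decomposition}

Fix $k\ge3$, and write $S=S_k$, $P=P_k$, and $v(t)=V_kt^{k/2}$, so that
$v'(t)=\kappa t^{k/2-1}$. Unless we say otherwise, $s$, $X$, and $T$ are as in
Theorem~\ref{thm:laplace}. Thus
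\[
  1\le T\le X^{1/3},\qquad |1/s|\le X,\qquad \Re(1/s)=X/T^2.
\]
Powers of $T$ will do no harm. We therefore write $F\lesssim G$, or $F=\OT(G)$,
to mean that $F\ll T^AG$ for some $A$ depending only on $k$. We will twice use
the following consequence of the inequality of arithmetic and geometric means:
\begin{equation}\label{eq:amgm}
  \exp\Big(-\frac{\rho^2}{8X}-\frac{4Xr^2}{T^2}\Big)
  \ll\exp\Big(-\frac{\rho}{\sqrt X}-\frac{\rho r}{T}\Big)
  \qquad(\rho,r\ge0).
\end{equation}

\subsection{Linear Terms}

Every term that is linear in $P$ will be a multiple of one of the integrals
\[
  J_\beta(s)=\int_0^\infty t^\beta P(t)e^{-st}\,dt,\qquad
  \beta\in\{-\tfrac12,0,\tfrac12,1,\dots\}.
\]

\begin{lemma}\label{lem:linear}
Each $J_\beta$ is bounded in the region
$\mathcal R=\{s:\Re s>0,\ |\Im s|\le(\Re s)^{2/3}\}$. In this region
$J_{-1/2}(s)=j_0+O(|s|)$, where $j_0$ is a real constant.
\end{lemma}

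\begin{proof}
Poisson summation for the Gaussian gives
\begin{equation}\label{eq:J0}
  sJ_0(s)=\sum_{u\in\Z^k}e^{-s|u|^2}-\Big(\frac\pi s\Big)^{k/2}
  =\Big(\frac\pi s\Big)^{k/2}\sum_{\xi\ne0}e^{-\pi^2|\xi|^2/s}.
\end{equation}
Let $n\ge0$ be an integer and let $s\in\mathcal R$. If $|s|\le1$, then
$\Re(1/s)\gg|s|^{-1/2}$, so $J_n=(-1)^nJ_0^{(n)}$ is bounded by~\eqref{eq:J0}. If
$|s|\ge1$, then $\Re s\gg|s|$, and the defining integral gives
$J_n(s)\ll_n1/|s|$. Hence $J_n(s)\ll_n(1+|s|)^{-1}$ throughout $\mathcal R$. It
follows that
\[
  J_{n-1/2}(s)=\frac1{\sqrt\pi}\int_0^\infty J_n(s+x)\frac{dx}{\sqrt x}\ll_n1.
\]
Finally, $J_{-1/2}$ has the bounded derivative $-J_{1/2}$ on the convex set
$\mathcal R$, which gives the second assertion.
\end{proof}

The condition $T\le X^{1/3}$ places both $s$ and $s/4$ in $\mathcal R$.

\subsection{Poisson Summation in the Midpoint}

For $a,\xi\in\Z^k$, let $a\wedge\xi$ denote the integer vector of minors
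$(a_i\xi_j-a_j\xi_i)_{i<j}$. Its length is the area of the parallelogram spanned
by $a$ and $\xi$. Define
\[
  \Sigma(s)=\sum_{a,\xi\in\Z^k\setminus\{0\}}(-1)^{a\cdot\xi}\,
  \frac{|a|}{|\xi|^2}
  \exp\Big(-\frac{s|a|^2}{4}-\frac{\pi^2|a\wedge\xi|^2}{s|a|^2}\Big).
\]
Here $|a\wedge\xi|/|a|$ is the distance from $\xi$ to the line $\R a$, so the
series converges absolutely.

\begin{proposition}\label{prop:decomposition}
We have
\[
  L_k(s)=\Big(\frac\pi s\Big)^{\frac{k-1}2}
  \Big(\frac{j_0}{2s}+\frac{\Sigma(s)}{2\pi^2}\Big)+\OT\big(X^{k-2}\big).
\]
\end{proposition}

\begin{proof}
Expanding the square, we find that
\[
  s\int_0^\infty S(t)^2e^{-st}\,dt
  =\sum_{u,u'\in\Z^k}e^{-s\max(|u|^2,|u'|^2)}.
\]
Put $a=u-u'$ and $b=(u+u')/2\in\Z^k+a/2$, and call the summand $F_a(b)$. Let $x$
be the component of $b$ along $a$ (along any axis if $a=0$), and let $b_\perp$ be
the orthogonal component. Then
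\[
  F_a(b)=e^{-s(|x|+|a|/2)^2}e^{-s|b_\perp|^2}.
\]
If $y$ and $\xi_\perp$ are the corresponding components of $\xi$, the Fourier
transform is
\begin{equation}\label{eq:transform}
  \widehat F_a(\xi)=\Big(\frac\pi s\Big)^{\frac{k-1}2}
  e^{-\pi^2|\xi_\perp|^2/s}\phi_a(y),\qquad
  \phi_a(y)=2\int_0^\infty f(x)\cos(2\pi xy)\,dx,
\end{equation}
where $f(x)=e^{-s(x+|a|/2)^2}$. The function $F_a$ is continuous and decays
rapidly, and~\eqref{eq:phi} below shows that
$\sum_\xi|\widehat F_a(\xi)|<\infty$. Poisson summation in $b$ therefore gives
\begin{equation}\label{eq:poisson}
  \int_0^\infty S(t)^2e^{-st}\,dt
  =\frac1s\sum_{a\in\Z^k}\sum_{\xi\in\Z^k}(-1)^{a\cdot\xi}\widehat F_a(\xi).
\end{equation}

\emph{The terms with $\xi=0$ or $a=0$.} Since
$\phi_a(0)=\frac12\int_{|a|^2}^\infty t^{-1/2}e^{-st/4}dt$, the terms with
$\xi=0$ contribute
\[
  \frac1{2s}\Big(\frac\pi s\Big)^{\frac{k-1}2}
  \int_0^\infty S(t)\,t^{-1/2}e^{-st/4}\,dt.
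\]
Write $S=v+P$. Replacing $S$ by $v$ replaces the sum over $a$ by an integral, and
so produces
\[
  \frac1s\int_{\R^k}\widehat F_a(0)\,da
  =\frac1s\iint e^{-s\max(|u|^2,|u'|^2)}\,du\,du'
  =\int_0^\infty v(t)^2e^{-st}\,dt.
\]
By~\eqref{eq:J0}, the terms with $a=0$ and $\xi\ne0$ contribute $J_0(s)$. As
$P^2=S^2-v^2-2vP$, formula~\eqref{eq:poisson} becomes
\begin{equation}\label{eq:exact}
\begin{split}
  L_k(s)&=\Big(\frac\pi s\Big)^{\frac{k-1}2}\frac{J_{-1/2}(s/4)}{2s}
  +J_0(s)-2V_kJ_{k/2}(s)\\
  &\quad+\frac1s\sum_{a,\xi\ne0}(-1)^{a\cdot\xi}\widehat F_a(\xi).
\end{split}
\end{equation}
By Lemma~\ref{lem:linear}, the first line on the right equals
$(\pi/s)^{(k-1)/2}j_0/(2s)$ up to an error $O(X^{(k-1)/2})$, and
$(k-1)/2\le k-2$.

\emph{The terms with $a,\xi\ne0$.} We claim that
\begin{equation}\label{eq:phi}
  \frac{\phi_a(y)}{s}-\frac{|a|e^{-s|a|^2/4}}{2\pi^2|\xi|^2}
  \lesssim\frac{(1+X|\xi_\perp|^2)^2}{X^{1/2}|\xi|^4}\,e^{-|a|^2/(8X)}.
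\end{equation}
Both terms on the left are $O(X^{3/2}e^{-|a|^2/(8X)})$, which settles the case
$|\xi_\perp|\ge|\xi|/2$. In the remaining case $|y|\asymp|\xi|$, and four
integrations by parts give
\[
  \phi_a(y)=-\frac{f'(0)}{2\pi^2y^2}
  +O\Big(\frac1{y^4}\int_0^\infty|f^{(4)}(x)|\,dx\Big).
\]
Here $f'(0)=-s|a|e^{-s|a|^2/4}$ and
$f^{(4)}(x)\lesssim X^{-2}e^{-(x+|a|/2)^2/(2X)}$, so the integral is
$\OT(X^{-3/2}e^{-|a|^2/(8X)})$. The claim follows because
$y^{-2}=|\xi|^{-2}+O(|\xi_\perp|^2|\xi|^{-4})$.

Insert~\eqref{eq:phi} into~\eqref{eq:transform}, and recall that
$|a||\xi_\perp|=|a\wedge\xi|$. In the error term use
\[
  (1+X|\xi_\perp|^2)^2\,\big|e^{-\pi^2|\xi_\perp|^2/s}\big|
  \lesssim e^{-4X|\xi_\perp|^2/T^2},
\]
followed by~\eqref{eq:amgm}. The second line of~\eqref{eq:exact} is then
\[
  \Big(\frac\pi s\Big)^{\frac{k-1}2}\frac{\Sigma(s)}{2\pi^2}
  +\OT\big(X^{\frac{k-2}2}E\big),\qquad
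  E=\sum_{a,\xi\ne0}\frac{e^{-|a|/\sqrt X-|a\wedge\xi|/T}}{|\xi|^4}.
\]
Since $|a|,|\xi|\ge1$, the area $|a\wedge\xi|$ is at least the distance from
either vector to the line spanned by the other. Comparison with integrals
therefore shows that
\[
  \sum_{a\ne0}e^{-|a|/\sqrt X-|a\wedge\xi|/T}\lesssim X^{1/2},\qquad
  \sum_{|\xi|>\sqrt X}\frac{e^{-|a\wedge\xi|/T}}{|\xi|^4}\lesssim X^{-3/2},
\]
uniformly in $\xi\ne0$ and in $a\ne0$, respectively. Thus
\[
  E\lesssim X^{1/2}\sum_{0<|\xi|\le\sqrt X}|\xi|^{-4}
  +X^{-3/2}\sum_ae^{-|a|/\sqrt X}\ll X^{\frac{k-2}2}.\qedhere
\]
\end{proof}

\section{Analysis of $\Sigma(s)$}\label{sec:sigma}

Write $\Sigma=\sum_\omega\Sigma_\omega$, where $\Sigma_\omega$ collects the terms
with $a\wedge\xi=\omega$.

\subsection{Parallel Part}

We recall the classical facts about Epstein zeta functions~\cite{Epstein}. For a
lattice $\Lambda\subset\R^d$, the series
$\sum_{a\in\Lambda\setminus\{0\}}|a|^{-w}$ continues meromorphically to
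$\mathbb C$. Its only pole is a simple one at $w=d$, with residue
$dV_d/\operatorname{covol}(\Lambda)$. By the functional equation and the
Phragm\'en--Lindel\"of principle, it grows at most polynomially in vertical
strips. The case $\Lambda=\Z$ gives $2\zeta(w)$.

Let $Z(w)$ be this series for $\Lambda=\Z^k$, and let $Z_{\mathrm{odd}}(w)$ be
the part of it in which $|a|^2$ is odd. The vectors with $|a|^2$ even form a
sublattice of index $2$, so $Z$ and $Z_{\mathrm{odd}}$ have residues $2\kappa$
and $\kappa$. Set
\begin{align*}
  G(w)&=\frac{2(1-2^{-w})Z(w)-3(1-2^{2-w})Z_{\mathrm{odd}}(w)}{\zeta^{(2)}(w)},\\
  H(w)&=2^{w-1}\,\Gamma\Big(\frac{w-1}2\Big)\zeta(w-2)G(w).
\end{align*}
In the half-plane $\Re w\ge2$, where $1/\zeta^{(2)}(w)$ is bounded, the only pole
of $G$ is a simple one at $w=k$, and
\begin{equation}\label{eq:resG}
  \Res_{w=k}G(w)=\frac{\kappa\,(1+2^{3-k})}{\zeta^{(2)}(k)}.
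\end{equation}
The poles of $H$ in this half-plane thus lie in the set $\{3,k\}$.

\begin{lemma}\label{lem:parallel}
We have
\[
  \Sigma_0(s)=\frac{\pi^2}{12}\sum_{w_0\in\{3,k\}}
  \Res_{w=w_0}H(w)s^{\frac{1-w}2}+\OT\big(X^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Write $a=\ell p$ with $\ell\ge1$ and $p$ primitive. The vectors $\xi$ parallel to
$a$ are $\xi=np$ with $n\ne0$, and for these $a\cdot\xi\equiv n|a|^2\pmod2$. Now
\[
  \sum_{n\ne0}\frac{(-1)^{n|a|^2}}{n^2}=\frac{\pi^2}{6}\nu(a),\qquad
  \nu(a)=\begin{cases}2&\text{if $|a|^2$ is even,}\\
  -1&\text{if $|a|^2$ is odd.}\end{cases}
\]
Consequently
\[
  \Sigma_0(s)=\frac{\pi^2}6\sum_{a\ne0}\frac{\nu(a)\ell^2}{|a|}e^{-s|a|^2/4}.
\]
Since $|a|^2$ is odd exactly when $\ell$ and $|p|^2$ are both odd, we have for
$\Re w>k$
\[
  \sum_{a\ne0}\frac{\nu(a)\ell^2}{|a|^w}
  =2\zeta(w-2)\frac{Z(w)}{\zeta(w)}
  -3\zeta^{(2)}(w-2)\frac{Z_{\mathrm{odd}}(w)}{\zeta^{(2)}(w)}
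  =\zeta(w-2)G(w).
\]
The Mellin integral for the exponential function now gives
\[
  \Sigma_0(s)=\frac{\pi^2}{12}\cdot\frac1{2\pi i}
  \int_{\Re w=k+1}H(w)s^{\frac{1-w}2}\,dw.
\]
We have $|\arg s|=\arccos(1/T)\le\pi/2-1/T$. By Stirling's formula, for
$2\le\Re w\le k+1$ and away from the poles, the integrand is
\[
  \ll X^{(\Re w-1)/2}\,|w|^{O(1)}\,e^{-|\Im w|/(2T)}.
\]
Moving the contour to $\Re w=2$ proves the lemma.
\end{proof}

\subsection{Non-Parallel Part}

For $\omega\ne0$ and $\rho\ge0$, put
\[
  N_\omega(\rho)=\sum_{\substack{a\wedge\xi=\omega\\|a|\le\rho}}
  \frac{(-1)^{a\cdot\xi}}{|\xi|^2}.
\]

\begin{lemma}\label{lem:count}
There are real numbers $c_\omega\ll|\omega|$ such that
\[
  N_\omega(\rho)=c_\omega\rho+O\big(|\omega|^2\log(2+\rho)\big),
\]
uniformly in $\omega\ne0$ and $\rho\ge0$.
\end{lemma}

\begin{proof}
We may assume that $a\wedge\xi=\omega$ has a solution and that $\rho\ge1$. All
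solutions span the same plane. The nonzero integer points $p$ of this plane are
at least a unit apart, so $O(R^2)$ of them have length at most $R$. Hence
\begin{equation}\label{eq:plane}
  \sum_{|p|\le\rho}\frac1{|p|}\ll\rho,\qquad
  \sum_{|p|\le\rho}\frac1{|p|^2}\ll\log(2\rho),\qquad
  \sum_{|p|\ge\rho}\frac1{|p|^3}\ll\frac1\rho.
\end{equation}

Fix $\xi$. The solutions $a$, if there are any, are the integer points of a line
parallel to $\xi$, at distance $|\omega|/|\xi|$ from the origin. They fall into
$2\gcd(\xi)$ progressions with common difference $2\xi$, and
$\gcd(\xi)\le|\omega|$ because $\gcd(\xi)$ divides $\omega$. The sign
$(-1)^{a\cdot\xi}$ is constant on each progression. The ball $|a|\le\rho$ meets
the line in a segment of length $2\rho+O(|\omega|)$, so it contains
$\rho/|\xi|+O(|\omega|)$ points of each progression. Therefore
\[
  \sum_{\substack{a:\ a\wedge\xi=\omega\\|a|\le\rho}}(-1)^{a\cdot\xi}
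  =n_\omega(\xi)\frac{\rho}{|\xi|}+O\big(|\omega|^2\big),
\]
where $n_\omega(\xi)$ is the sum of the signs of the progressions and satisfies
$|n_\omega(\xi)|\le2|\omega|$. Put $c_\omega=\sum_\xi n_\omega(\xi)|\xi|^{-3}$.
By~\eqref{eq:plane} we have $c_\omega\ll|\omega|$, and the terms of
$N_\omega(\rho)$ with $|\xi|\le\rho$ contribute
$c_\omega\rho+O(|\omega|^2\log(2\rho))$.

For the terms with $|\xi|>\rho$, fix $a$ instead. The solutions $\xi$ lie on a
line and are at least $|a|/|\omega|$ apart. The sum of $|\xi|^{-2}$ over those
with $|\xi|>\rho$ is therefore
\[
  \ll\frac1{\rho^2}+\frac{|\omega|}{|a|\rho}\ll\frac{|\omega|}{|a|\rho}.
\]
By~\eqref{eq:plane}, the total over $|a|\le\rho$ is $O(|\omega|)$.
\end{proof}

\begin{lemma}\label{lem:nonparallel}
We have $\sum_{\omega\ne0}\Sigma_\omega(s)=B/s+\OT(X^{1/2}\log X)$, where
\[
  B=\frac12\sum_{\omega\ne0}c_\omega\int_0^\infty
  e^{-x/4-\pi^2|\omega|^2/x}\,dx.
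\]
\end{lemma}

\begin{proof}
The integral is $O(e^{-|\omega|})$, so the series for $B$ converges. Put
\[
  f_\omega(\rho)=\rho\,e^{-z_1-z_2},\qquad
  z_1=\frac{s\rho^2}4,\qquad z_2=\frac{\pi^2|\omega|^2}{s\rho^2}.
\]
Since $|z_i|=T\Re z_i$, inequality~\eqref{eq:amgm} with $r=|\omega|/\rho$ gives
\[
  f_\omega'(\rho)=(1-2z_1+2z_2)e^{-z_1-z_2}
  \ll Te^{-\Re(z_1+z_2)/2}\ll Te^{-\rho/\sqrt X-|\omega|/T}.
\]
By partial summation and Lemma~\ref{lem:count},
\begin{align*}
  \Sigma_\omega(s)&=-\int_0^\infty N_\omega(\rho)f_\omega'(\rho)\,d\rho\\
  &=c_\omega\int_0^\infty f_\omega(\rho)\,d\rho
  +O\big(T|\omega|^2e^{-|\omega|/T}X^{1/2}\log X\big).
\end{align*}
The errors sum to $\OT(X^{1/2}\log X)$. Finally,
\[
  \int_0^\infty f_\omega(\rho)\,d\rho
  =\frac1{2s}\int_0^\infty e^{-x/4-\pi^2|\omega|^2/x}\,dx.
\]
For real $s$ this is the substitution $x=s\rho^2$, and it persists for $\Re s>0$
by analytic continuation.
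\end{proof}

\section{Laplace Transform}\label{sec:laplace}

\begin{proof}[Proof of Theorem~\ref{thm:laplace} and Remark~\ref{rem:constants}]
Proposition~\ref{prop:decomposition} and Lemmas~\ref{lem:parallel}
and~\ref{lem:nonparallel} show that, up to an error $\OT(X^{\vartheta_k}\log X)$,
the transform $L_k(s)$ equals
\begin{equation}\label{eq:assembled}
  \Big(\frac\pi s\Big)^{\frac{k-1}2}
  \bigg(\frac{j_0}{2s}+\frac{B}{2\pi^2s}
  +\frac1{24}\sum_{w_0\in\{3,k\}}\Res_{w=w_0}H(w)s^{\frac{1-w}2}\bigg).
\end{equation}

Suppose that $k\ge4$, so that both poles are at most simple. The duplication
formula gives $(4\pi)^{(k-1)/2}\Gamma(\frac{k-1}2)=2\kappa\Gamma(k-1)$.
By~\eqref{eq:resG}, the pole at $w=k$ contributes
\[
  \frac{\kappa^2\,\zeta(k-2)}{12\,\zeta^{(2)}(k)}\big(1+2^{3-k}\big)
  \frac{\Gamma(k-1)}{s^{k-1}}
  =\Big(C_k-\frac{\kappa^2}6\Big)\frac{\Gamma(k-1)}{s^{k-1}}.
\]
The rest of~\eqref{eq:assembled} is a real multiple of $s^{-(k+1)/2}$. It defines
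$C_4'$ when $k=4$, and it is $O(X^{k-2})$ when $k\ge5$.

Suppose now that $k=3$. Then $\kappa=2\pi$, and $H$ has a double pole at $w=3$
with leading coefficient $16\pi/\zeta^{(2)}(3)$. Thus~\eqref{eq:assembled} is a
real linear combination of $s^{-2}$ and $-s^{-2}\log s$, in which the latter has
coefficient
\[
  \frac{\pi}{24}\cdot\frac12\cdot\frac{16\pi}{\zeta^{(2)}(3)}
  =\frac{\pi^2}{3\zeta^{(2)}(3)}=C_3'.
\]
Setting $s=1$ in~\eqref{eq:assembled} gives the other coefficient, and the
theorem holds with
\begin{equation}\label{eq:C3}
  C_3=\frac{2\pi^2}3+\frac{\pi j_0}2+\frac{B}{2\pi}
  +\frac{\pi}{24}\Res_{w=3}H(w)-(1-\gamma)C_3'.\qedhere
\end{equation}
\end{proof}

\section{Sharp Second Moments}\label{sec:sharp}

Positivity lets us remove the exponential weight.

\begin{lemma}\label{lem:tauber}
Let $g$ and $m$ be real measurable functions on $[0,\infty)$ with
$0\le g(t)\ll(1+t)^k$ and $m(t)\ll(1+t)^{k-2}\log(2+t)$. Suppose that, for some
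integer $A\ge1$,
\begin{equation}\label{eq:hypothesis}
  \int_0^\infty\big(g(t)-m(t)\big)e^{-st}\,dt\ll T^AX^{k-3/2}\log X
\end{equation}
whenever $X\ge2$ and $T\le X^{1/3}$. Then, for some $\lambda\in(0,\frac12)$,
\[
  \int_0^Xg(t)\,dt=\int_0^Xm(t)\,dt+O\big(X^{k-1-\lambda}\big).
\]
\end{lemma}

\begin{proof}
The integral in~\eqref{eq:hypothesis} is always $O(X^{k+1})$. After enlarging
$A$, we may therefore use~\eqref{eq:hypothesis} for $T>X^{1/3}$ as well.

Put $\eta=X^{-1/(2A+6)}$. Let $W:\R\to[0,1]$ be a smooth function that is
supported in $[-1,1+\eta]$, equals $1$ on $[0,1-\eta]$, and satisfies
$W^{(j)}\ll_j\eta^{-j}$. Fourier inversion for $e^xW(x)$ gives
\[
  W(x)=\int_\R h(\tau)e^{-(1+i\tau)x}\,d\tau,\qquad
  h(\tau)\ll\big(\eta(1+|\tau|)\big)^{-A-2}.
\]
Take $s=(1+i\tau)/X$ in~\eqref{eq:hypothesis}, so that $T=|1+i\tau|$, and
integrate against $h(\tau)$. We obtain
\[
  \int_0^\infty\big(g(t)-m(t)\big)W(t/X)\,dt
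  \ll\eta^{-A-2}X^{k-3/2}\log X=\eta X^{k-1}\log X.
\]
In view of the bound on $m$, it follows that
\[
  \int_0^\infty g(t)W(t/X)\,dt=\int_0^Xm(t)\,dt+O\big(\eta X^{k-1}\log X\big).
\]
On $[0,\infty)$ we may choose $W$ to lie either above or below the indicator
function of $[0,1]$. Since $g\ge0$, the lemma holds for any
$0<\lambda<1/(2A+6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
For any $k\ge3$, set
\[
  m_k(t)=\delta_{[k=3]}C_3'\,t\log t+\Big(C_k-\frac{\kappa^2}6\Big)t^{k-2}.
\]
The Laplace transform of $m_k$ is the sum of the first two terms in
Theorem~\ref{thm:laplace}. As $\vartheta_k\le k-\frac32$, the remaining terms are
$\OT(X^{k-3/2}\log X)$. So Lemma~\ref{lem:tauber} applies with $g=P^2$ and
$m=m_k$. Its conclusion for $k=3$ is Theorem~\ref{thm:integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
This time we take
\begin{equation}\label{eq:g}
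  g(t)=\Big(P(t)+\frac{v'(t)}2\Big)^2
  =P(t)^2+\kappa t^{k/2-1}P(t)+\frac{\kappa^2}4t^{k-2}.
\end{equation}
The middle term has Laplace transform $\kappa J_{k/2-1}(s)$, which is bounded by
Lemma~\ref{lem:linear}. Hence Lemma~\ref{lem:tauber} gives
\begin{equation}\label{eq:gmean}
  \int_0^Xg(t)\,dt=\int_0^X\Big(m_k(t)+\frac{\kappa^2}4t^{k-2}\Big)dt
  +O\big(X^{k-1-\lambda}\big).
\end{equation}
For an integer $n\ge1$ and $0\le x<1$ we have $S(n+x)=S(n)$, and so
\[
  P(n+x)+\tfrac12v'(n+x)=P(n)+(\tfrac12-x)v'(n)+O\big(n^{k/2-2}\big).
\]
On $[0,1]$ the function $\frac12-x$ has mean $0$ and mean square $\frac1{12}$.
Squaring and integrating therefore gives
\begin{equation}\label{eq:cell}
  \int_n^{n+1}g(t)\,dt=P(n)^2+\frac{\kappa^2}{12}n^{k-2}
  +O\big(|P(n)|n^{k/2-2}+n^{k-3}\big).
\end{equation}
Sum this over $n\le X$. By~\eqref{eq:gauss}, the errors total $O(X^{k-3/2})$.
Since $\frac14-\frac1{12}=\frac16$, we conclude from~\eqref{eq:gmean} that
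\[
  \sum_{n\le X}P(n)^2
  =\int_0^X\big(\delta_{[k=3]}C_3'\,t\log t+C_kt^{k-2}\big)\,dt
  +O\big(X^{k-1-\lambda}\big).
\]
Evaluating the integral proves the theorem.
\end{proof}

\section{Smooth Second Moment}\label{sec:smooth}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Multiply~\eqref{eq:cell} by $e^{-n/X}$ and sum over $n\ge1$. The error term
in~\eqref{eq:cell} is $O(P(n)^2/n+n^{k-3})$, so by Theorem~\ref{thm:sharp} and
partial summation it contributes $O(X^{k-2}\log X)$. Also,
$e^{-n/X}=e^{-t/X}(1+O(1/X))$ for $n\le t\le n+1$. Thus
\begin{align*}
  \sum_{n\ge1}P(n)^2e^{-n/X}
  &=\Big(1+O\Big(\frac1X\Big)\Big)\int_0^\infty g(t)e^{-t/X}\,dt\\
  &\quad-\frac{\kappa^2}{12}\Gamma(k-1)X^{k-1}+O\big(X^{k-2}\log X\big).
\end{align*}
By~\eqref{eq:g} and Lemma~\ref{lem:linear}, the integral equals
$L_k(1/X)+\frac{\kappa^2}4\Gamma(k-1)X^{k-1}+O(1)$. It remains to apply
Theorem~\ref{thm:laplace} with $s=1/X$, for which $T=1$.
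\end{proof}

\end{document}
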